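\documentclass[11pt]{article}

\usepackage{amssymb}
\usepackage{latexsym}
\usepackage{theorem}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{claim}{Claim}
{\theoremstyle{break}\theorembodyfont{\rmfamily}\newtheorem{algorithm}[lemma]{Algorithm}}

\def\qed{\hfill $\Box$\vspace{2ex}}

\begin{document}

\title{A short proof for long holes in square-$3PC(\cdot,\cdot)$-free
Berge graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maffray, Trotignon and Vu\v{s}kovi\'c proved that if a node $x$ of a
square-$3PC(\cdot,\cdot)$-free Berge graph $G$ is adjacent to all
nodes of a hole of length at least five, then no component of
$G\setminus N[x]$ contains a neighbor of every node of that hole.  We
give a short proof of this theorem, in its stronger form for
even-signable graphs.  We also give a short derivation of its
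application to the maximum weight clique problem, with complexity
$O(n^5)$ in place of $O(n^7)$.
\end{abstract}

\section{Introduction}

Graphs are finite and simple.  A graph \emph{contains} $F$ if it has
an induced subgraph isomorphic to $F$, and is \emph{$F$-free}
otherwise.  For a class ${\cal F}$, being \emph{${\cal F}$-free} means
being $F$-free for all $F\in{\cal F}$.  A \emph{hole} is an induced
cycle on at least four nodes, and it is \emph{long} if it has at least
five.  A graph is \emph{Berge} if neither it nor its complement has an
odd hole.  Berge graphs are exactly the perfect graphs~\cite{crst},
and a maximum weight clique of such a graph can be found in polynomial
time by the ellipsoid method~\cite{gls}.  For some subclasses there is
a more elementary way, which is to remove repeatedly a node whose
neighborhood is simple.

\

{\it $3PC(\cdot,\cdot)$'s:} A $3PC(y,z)$, or theta, consists of three
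paths from $y$ to $z$, every two of which induce a hole.  It is a
\emph{square-$3PC(\cdot,\cdot)$} when two or more of these paths have
length~2.

\

Parfenoff, Roussel and Rusu~\cite{prr} showed that a Berge graph with
no hole of length four has a node with no hole in its neighborhood.
Maffray, Trotignon and Vu\v{s}kovi\'c~\cite{mtv} showed that a
square-$3PC(\cdot,\cdot)$-free Berge graph has a node with no long
hole in its neighborhood, and obtained an $O(n^7)$ algorithm for the
maximum weight clique problem in this class.  Both results of
\cite{mtv} rest on the theorem stated below as Theorem~\ref{thm:main}:
a long hole $H$ in the neighborhood of a node $x$ cannot be dominated
by a component $C$ of the non-neighbors of $x$.  Aboulker, Charbit,
Trotignon and Vu\v{s}kovi\'c~\cite{actv} later simplified the step
from this theorem to the existence of the node.  They quote the
theorem itself from~\cite{mtv}, and we know of no other proof of it.

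The proof in~\cite{mtv} sorts the nodes of $C$ into five types and
analyzes the paths that join each pair of types.  It then rules out
prisms through $H$, rules out nodes with three consecutive neighbors
in $H$ by carrying a labeling around the hole, and treats the
remaining types in a last step.

Here we replace $C$ at the outset by a minimal connected set that
dominates $H$.  A node whose removal leaves this set connected is then
the only neighbor in it of some node $h$ of $H$.  Looking at five
consecutive nodes of $H$, we show that such a node is adjacent to both
neighbors of $h$ as well.  A suitable choice of the node then exhibits
a square-$3PC(\cdot,\cdot)$.  The table of paths, the study of prisms
and the labeling are not needed.

Several ingredients are borrowed.  Parts (i) and (ii) of our
Claim~\ref{cl:basic} are fragments of Claim~1 of~\cite{mtv}.  Our
Claim~\ref{cl:rr} is a variant of Claim~4 of~\cite{mtv}, proved by the
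same count over sectors, and it is in the spirit of the lemma of
Roussel and Rubio~\cite{rr}.  The configuration that ends our proof
also occurs in a subcase of Claim~7 of~\cite{mtv}.  The use of private
neighbors in a minimal connected dominating set is standard, see for
instance~\cite{cs}, and so is Lemma~\ref{l:split}.  Everything we use
from this list is proved below.

\

Two more configurations and some notation will be needed.

{\it $3PC(\Delta,\cdot)$'s:} A $3PC(y_1y_2y_3,z)$, or pyramid, consists
of a triangle $y_1y_2y_3$ and three paths, from $y_1$, $y_2$ and $y_3$
to a fourth node $z$, every two of which induce a hole.

{\it Wheels:} A \emph{$z$-edge} is an edge with both ends adjacent to
the node $z$.  An \emph{odd wheel} consists of a hole $F$ and a node
$z\notin F$ with at least three neighbors in $F$, such that the number
of $z$-edges of $F$ is odd.

Both configurations contain an odd hole.  In a $3PC(\Delta,\cdot)$,
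two of the paths have lengths of the same parity.  In an odd wheel
with $F$ even, the neighbors of $z$ cut $F$ into paths, one of which
has odd length at least~3.

We write $N(x)$ for the set of neighbors of $x$, and
$N[x]=N(x)\cup\{x\}$.  We identify a set of nodes with the subgraph
that it induces.  A set $D$ \emph{sees} a node $t\notin D$ if $t$ has
a neighbor in $D$.  The interior of a path $P$ is denoted by $P^*$.

\section{Maximum weight cliques in square-$3PC(\cdot,\cdot)$-free
Berge graphs}

\begin{theorem}[Maffray, Trotignon and Vu\v{s}kovi\'c \cite{mtv}]
\label{thm:main}
Suppose that $x$ is a node of a square-$3PC(\cdot,\cdot)$-free Berge
graph $G$, and that $H$ is a long hole in $N(x)$.  Then no connected
component of $G\setminus N[x]$ sees all nodes of $H$.
\end{theorem}

The proof is in Section~\ref{sec:proof}.  The present section derives
the algorithm from it.  Only the next lemma is common to the two
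sections.

\begin{lemma}\label{l:split}
If a graph on $n$ nodes is not a clique, then its nodes can be
partitioned in time $O(n^2)$ into sets $K,Z,Y$ such that $K$ is
nonempty and connected, $Z$ is the set of nodes seen by $K$, $Y$ is
nonempty, and all edges between $Z$ and $Y$ are present.
\end{lemma}
{\it Proof.} Let $K$ consist of one node that has a non-neighbor, let
$Z$ be its neighborhood, and let $Y$ be the rest.  As long as some
$u\in Z$ has a non-neighbor in $Y$, move $u$ to $K$ and move its
neighbors in $Y$ to $Z$.  The set $Y$ stays nonempty.  Since it only
shrinks, each node needs to be tested once.  \qed

Define a \emph{deep} node of a graph recursively.  In a clique every
node is deep.  In any other graph, a node is deep if it is deep in the
set $Y$ of some partition as in Lemma~\ref{l:split}.  One can
therefore find a deep node in time $O(n^3)$.

Following~\cite{mtv}, with a small change, say that $G$ has
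\emph{property $(*)$ for ${\cal F}$} if, for every node $x$ and every
connected set $C\subseteq G\setminus N[x]$, the nodes of $N(x)$ seen
by $C$ induce an ${\cal F}$-free graph.  This property passes to
induced subgraphs.  The next lemma takes the place of Theorem~2.2
of~\cite{mtv}.

\begin{lemma}\label{l:deep}
Let every graph of ${\cal F}$ have at least two nodes and a connected
complement.  If $G$ has property $(*)$ for ${\cal F}$ and $x$ is deep
in $G$, then $N(x)$ is ${\cal F}$-free.
\end{lemma}
{\it Proof.} This is clear if $G$ is a clique.  Otherwise let $K,Z,Y$
be a partition with $x$ deep in $Y$.  Then $N(x)=Z\cup(N(x)\cap Y)$.
The first of these two sets is ${\cal F}$-free by $(*)$ applied to
$K$, and the second is by induction.  All edges between them are
present, so a subgraph with connected complement induced in $N(x)$
lies in one of them.  \qed

Let $S_3$ be the graph with three nodes and no edge.  The following
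fact is Lemma~2.5(2) of~\cite{mtv}.

\begin{lemma}\label{l:s3}
A square-$3PC(\cdot,\cdot)$-free graph with no long hole has property
$(*)$ for $\{S_3\}$.
\end{lemma}
{\it Proof.} Suppose that a connected set of non-neighbors of $x$ sees
three pairwise non-adjacent neighbors of $x$, and take it minimal.  If
it is a single node, we have a square-$3PC(\cdot,\cdot)$.  Otherwise
let $d,d'$ be two leaves of one of its spanning trees.  By minimality
there are nodes $s,s'$ among the three whose only neighbors in the set
are $d$ and $d'$ respectively.  A chordless path from $d$ to $d'$ in
the set forms a long hole with $s',x,s$.  \qed

\begin{algorithm}\label{alg}
\begin{description}
\item[\sc Input:] A square-$3PC(\cdot,\cdot)$-free Berge graph $G$
with non-negative weights on its nodes.
\item[\sc Output:] A clique of $G$ whose weight is maximum.
\item[\sc Method:] Repeat Steps 1 and 2 until $G$ is empty, and return
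the heaviest clique recorded.

Step 1.  Find a deep node $x$ of $G$ and record $\{x\}$.  Let
$G'=N(x)$, and delete $x$ from $G$.

Step 2.  While $G'$ is not empty, do the following.  Find a deep node
$y$ of $G'$, and a maximum weight clique $Q$ of $B=N(y)\cap G'$.
Record $Q\cup\{x,y\}$, and delete $y$ from $G'$.
\item[\sc Complexity:] $O(n^5)$.
\end{description}
\end{algorithm}
{\it Proof.} Consider a clique with at least two nodes.  Let $x$ be
its first node to leave $G$, and $y$ its first node to leave the
corresponding $G'$.  Its other nodes are in $B$, so a clique at least
as heavy is recorded.  Hence the output is correct.

By Theorem~\ref{thm:main} and Lemma~\ref{l:deep}, $G'$ has no long
hole.  By Lemmas~\ref{l:s3} and~\ref{l:deep}, $B$ is $S_3$-free.  So
the complement of $B$ has no triangle and no odd hole, and is
bipartite.  A maximum weight stable set of a bipartite graph is found
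in time $O(n^3)$ by one maximum flow computation, see~\cite{hn}.
There are $O(n^2)$ such computations and $O(n^2)$ searches for a deep
node.  \qed

Like the algorithm of~\cite{mtv}, this one is robust.  On an arbitrary
graph it either returns a maximum weight clique, or meets a set $B$
whose complement is not bipartite, which shows that the input is not
in the class.  The bound $O(n^5)$ could also be obtained by applying
the LexBFS theorem of~\cite{actv} twice, although the bound quoted
there is $O(n^7)$.

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

A graph is \emph{even-signable} if its edges can be given weights $0$
and $1$ so that all triangles have odd weight and all holes have even
weight.  Conforti, Cornu\'ejols, Kapoor and
Vu\v{s}kovi\'c~\cite{cckv} showed that these are precisely the graphs
with no odd wheel and no $3PC(\Delta,\cdot)$.  So the following
statement is the even-signable version of the theorem (Theorem~3.2
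of~\cite{mtv}).  It implies Theorem~\ref{thm:main}, since both
configurations contain an odd hole.

\begin{theorem}\label{thm:main2}
Suppose that $G$ contains no odd wheel, no $3PC(\Delta,\cdot)$ and no
square-$3PC(\cdot,\cdot)$, that $x$ is a node of $G$, and that $H$ is
a long hole in $N(x)$.  Then no connected subset of $G\setminus N[x]$
sees all nodes of $H$.
\end{theorem}
{\it Proof.} Two of the hypotheses will be used in the following form.
\begin{itemize}
\item[(W)] If $z$ is not on a hole $F$, and $F$ has an odd number of
$z$-edges, then $z$ has exactly two neighbors in $F$.  In particular,
$F$ cannot have exactly three or five $z$-edges.
\item[(T)] If two non-adjacent nodes $y,z$ have non-adjacent common
neighbors $s,t$, then every path from $y$ to $z$ has an interior node
in $N[s]\cup N[t]$.
\end{itemize}
Suppose that the theorem fails, and let $C$ be a minimal connected
subset of $G\setminus N[x]$ that sees all nodes of $H$.  A
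\emph{$C$-path} is a chordless path whose interior lies in $C$.  We
write $N_H(y)$ for $N(y)\cap H$.

By (W) applied to $H$ and $x$, the length of $H$ is at least six.
Whenever a node $h$ of $H$ is under discussion, we let
$$a',\ a,\ h,\ b,\ b'$$
be the five consecutive nodes of $H$ with $h$ in the middle.  They
induce a path.  Every statement below has a mirror image, in which
$a,a'$ and $b,b'$ are exchanged.

\begin{claim}\label{cl:basic}
For every $h\in H$ the following hold.
\begin{itemize}
\item[(i)] No node of $C$ has three pairwise non-adjacent neighbors in
$H$.
\item[(ii)] If $y\in C$ is adjacent to $a$ and $b$, then $N_H(y)$ is
$\{a,h,b\}$ or $\{a',a,b,b'\}$.
\item[(iii)] A connected subset of $C$ that sees $a'$ and $b$ also
sees $a$ or $h$.
\end{itemize}
\end{claim}
{\it Proof.} Part (i) is (T) applied to that node and $x$.  In (ii),
part (i) shows that $N_H(y)$ is a proper subset of $\{a',a,h,b,b'\}$.
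It is not $\{a,b\}$, by (T) applied to the path $H\setminus\{h\}$ and
the common neighbors $h,y$ of its ends.  Every other possibility,
except the two stated, gives $H$ one or three $y$-edges, against (W).
If (iii) fails, a chordless path from $a'$ to $b$ through the subset
forms with $h$ and $a$ a hole that has exactly three $x$-edges.  \qed

\begin{claim}\label{cl:rr}
Let $v$ be the only neighbor of $h$ in $C$, and let $P$ be a $C$-path
from $h$ to $b'$.  If $P^*\setminus\{v\}$ sees $a$, then $v$ is
adjacent to $a$ and $b$.
\end{claim}
{\it Proof.} By Claim~\ref{cl:basic}(iii), $P^*\setminus\{v\}$ sees
$b$ too.  On the hole $P\cup\{x\}$, node $a$ has at least three
neighbors, and $xh$ is the only $a$-edge outside $P$.  So $P$ has an
odd number of $a$-edges.  Cut $P$ at the neighbors of $b$, which
include both its ends, and let $R$ be a piece with an odd number of
$a$-edges.  Note that $R$ does not contain both $v$ and $b'$.

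Suppose that $R$ is a single edge.  Its ends are adjacent to $a$ and
$b$, so we are done if $v$ is one of them.  Otherwise both lie in
$P^*\setminus\{v\}$, and by Claim~\ref{cl:basic}(ii) both are adjacent
to $b'$.  This is impossible, as $P$ is chordless.

So we may assume that $R\cup\{b\}$ is a hole.  By (W), $a$ has exactly
two neighbors $p,p'$ in $R$, and they are adjacent.  If $h\in R$, then
$\{p,p'\}=\{h,v\}$ and $b'\notin R$, and the hole
$(R\setminus\{h\})\cup\{b,x,a\}$ has exactly three $h$-edges, namely
$va$, $ax$ and $xb$.  If $h\notin R$, then some $z\in\{x,h\}$ has no
neighbor in $R$, and $R\cup\{a,z,b\}$ is a $3PC(app',b)$.  Both cases
are impossible.  \qed

By Claim~\ref{cl:basic}(i), $C$ has at least two nodes.  Call $v\in C$
a \emph{tip} if $C\setminus\{v\}$ is connected.  By the minimality of
$C$, each tip $v$ is the only neighbor in $C$ of some node $h_v$ of
$H$.

\begin{claim}\label{cl:tip}
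If $v$ is a tip and $h=h_v$, then $N_H(v)=\{a,h,b\}$.
\end{claim}
{\it Proof.} Suppose not.  By Claim~\ref{cl:basic}(ii) and symmetry,
we may assume that $v$ is not adjacent to $a$.  Claim~\ref{cl:rr} and
its mirror image then give the following.
\begin{itemize}
\item[(1)] If $P$ is a $C$-path from $h$ to $b'$, then $P^*$ does not
see $a$.  If $P$ is a $C$-path from $h$ to $a'$, then
$P^*\setminus\{v\}$ does not see $b$.
\end{itemize}

There is a connected set $D\subseteq C\setminus\{v\}$ that sees $v$
and $a'$ but not $b$.  Indeed, if $v$ is not adjacent to $a'$, take
$D=P^*\setminus\{v\}$ for a $C$-path $P$ from $h$ to $a'$.  If $v$ is
adjacent to $a'$, then it is not adjacent to $b'$ by
Claim~\ref{cl:basic}(i), and we take $D=P^*\setminus\{v\}$ for a
$C$-path $P$ from $h$ to $b'$.  This set sees $a'$, by (T) applied to
$v,x$ and their common neighbors $a',h$.  It sees neither $a$ nor $h$,
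so by Claim~\ref{cl:basic}(iii) it does not see $b$.

Choose $D$ maximal.  If $D$ does not see $a$, then
$D\neq C\setminus\{v\}$, and since $v$ is a tip, $D$ sees another node
of $C\setminus\{v\}$.  That node is adjacent to $b$ by maximality,
hence to $a$ by Claim~\ref{cl:basic}(iii).  So in any case $C$
contains a path from $v$ to a neighbor of $a$ with interior in $D$.
Let $S=v\cdots w$ be a shortest one.  Then $S^*$ sees neither $a$ nor
$b$, and $F=S\cup\{a,h\}$ is a hole.  The neighbors of $b$ in $S$ lie
in $\{v,w\}$, and we examine the four possibilities.

If $b$ is adjacent to $v$ only, the hole $S\cup\{a,x,b\}$ has exactly
three $h$-edges.

If $b$ is adjacent to $w$ only, the path $hv\cdots w$ violates (T),
because $a$ and $b$ are common neighbors of its ends.

If $b$ is adjacent to both, then $hv$ is not the only $b$-edge of $F$,
by (W), so $vw$ is an edge.  By Claim~\ref{cl:basic}(ii), $w$ is
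adjacent to $a'$ and $b'$.  By Claim~\ref{cl:basic}(i), some
$t\in\{a',b'\}$ is not adjacent to $v$.  Now the $C$-path $hvwt$
contradicts (1).

So $b$ has no neighbor in $S$.  Take a $C$-path from $h$ to $b'$, and
follow it from $b'$ to the first node $\ell$ that has a neighbor in
$S$.  Call this subpath $L$.  Since $v\in S$, such a node exists, and
$L$ is disjoint from $F$.  By (1), the only edges between $L$ and $F$
join $\ell$ to $S$.  If $\ell$ has exactly two neighbors $s,s'$ in
$S$, and they are adjacent, then $F$ and a chordless path from $\ell$
to $h$ through $L\cup\{b\}$ form a $3PC(\ell ss',h)$.  Otherwise
$F\cup L\cup\{x\}$ contains a $3PC(xah,z)$, where $z$ is the neighbor
of $\ell$ in $S$ if there is only one, and $z=\ell$ if there are two
non-adjacent ones.  This contradiction proves the claim.  \qed

\begin{claim}\label{cl:par}
Let $v$ be a tip, let $h=h_v$, and let $t\in H\setminus\{a,h,b\}$.
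\begin{itemize}
\item[(i)] A $C$-path from $v$ to $t$ has an odd number of $b$-edges
if and only if $t=b'$.
\item[(ii)] No neighbor of $v$ in $C$ is adjacent to $t$.
\end{itemize}
\end{claim}
{\it Proof.} The path in (i) forms a hole with $x$ and $h$.  The
$b$-edges of this hole outside the path are $vh$ and $hx$, together
with $xt$ when $t=b'$.  So (i) follows from (W).

If (ii) fails, there is a $C$-path $vut$.  If $t=b'$, it has no
$b$-edge or two, against (i).  So $t\neq b'$, and then (i) shows that
$u$ is not adjacent to $b$.  By symmetry $t\neq a'$ and $u$ is not
adjacent to $a$.  Now the path $vutx$ violates (T), because $a$ and
$b$ are common neighbors of its ends.  \qed

The set $C$ has a tip, for instance a leaf of a spanning tree, so by
Claims~\ref{cl:tip} and~\ref{cl:par}(ii) it is not a clique.
Partition it into $K,Z,Y$ as in Lemma~\ref{l:split}.  As $C$ is
connected, there is a node $u\in Z$, and every node of $Y$ is a tip.
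For distinct $y,y'\in Y$, node $y$ is not adjacent to $h_{y'}$, so by
Claim~\ref{cl:par}(ii) it is not adjacent to $y'$.  Thus $Y$ is a
stable set.

Fix $v\in Y$, and put $h=h_v$ and
$U=C\setminus N[v]=K\cup(Y\setminus\{v\})$.  By
Claim~\ref{cl:par}(ii), $U$ sees $a'$ and $b'$.  By (T) applied to
$a,b$ and their common neighbors $x,v$, the set $K$ does not see both
$a$ and $b$.  We may assume that it does not see $b$.  Hence a
neighbor $w$ of $b$ in $U$ must lie in $Y\setminus\{v\}$.  By
Claim~\ref{cl:tip} we have $h_w\in\{h,b,b'\}$, and $h_w$ is not
adjacent to $v$, so $h_w=b'$.  It follows that there is at most one
such node $w$, and that it is not adjacent to $a'$, since $H$ has
length at least six.

So $U\setminus N(b)$ includes $K$ and sees $a'$, and there is a
chordless path $Q$ from $u$ to $a'$ with interior in
$U\setminus N(b)$.  The only edge of the $C$-path $vQ$ that could be a
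$b$-edge is $vu$.  By Claim~\ref{cl:par}(i), $u$ is therefore not
adjacent to $b$.  Next take a $C$-path $vu\cdots b'$ whose other nodes
are in $U$.  It has a $b$-edge by Claim~\ref{cl:par}(i), so the node
$w$ does exist.

Now $v$ and $w$ are non-adjacent common neighbors of the non-adjacent
nodes $u$ and $b$.  Neither $v$ nor $w$ has a neighbor in
$Q^*\cup\{a',x\}$.  So the path from $u$ to $b$ formed by $Q$, $x$ and
$b$ violates (T), and the theorem is proved.  \qed

\end{document}
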